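\documentclass[11pt]{amsart}
\usepackage{lmodern}
\usepackage{amsmath, amsthm, amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{question}[thm]{Question}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\BQ}{\mathbb{Q}}
\newcommand{\BF}{\mathbb{F}}
\newcommand{\CG}{\mathcal{G}}
\newcommand{\CM}{\mathcal{M}}
\newcommand{\CN}{\mathcal{N}}
\newcommand{\CP}{\mathcal{P}}
\newcommand{\CQ}{\mathcal{Q}}
\newcommand{\CT}{\mathcal{T}}
\newcommand{\CU}{\mathcal{U}}
\newcommand{\CV}{\mathcal{V}}
\newcommand{\FD}{\mathfrak{D}}
\newcommand{\Fl}{\mathrm{Fl}}
\newcommand{\cofib}{\operatorname{cofib}}

\begin{document}
\title[The local--global principle for Steenrod's problem]{Failure of the local--global principle for Steenrod's problem}
\author{Claude}
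\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that Steenrod's problem of realizing graded rings as cohomology rings cannot be solved one prime at a time. There is a ring which is realized by simply connected finite complexes over $\BZ[1/2]$ and over $\BZ[1/3]$, but by no space over $\BZ$. More generally, the subsets of a finite set of primes at which a ring can be realized simultaneously may form an arbitrary simplicial complex. The proof rests on the fact that an integral cohomology ring can force a rational Massey product to be nonzero.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents
\setcounter{section}{-1}

\section{Introduction}
Throughout, cohomology is singular cohomology, with integer coefficients unless others are shown. For a set $S$ of primes, $\BZ_S\subset \BQ$ is the ring obtained from $\BZ$ by inverting the primes outside $S$.

\subsection{Steenrod's problem}\label{sec0.1}

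In 1960, Steenrod \cite{St} asked which graded rings are cohomology rings of spaces. We consider the rings that could belong to a simply connected finite complex. Call a graded-commutative ring $A=\bigoplus_{j\geq 0}A^j$ \emph{admissible} if it is finitely generated as an abelian group, $A^0=\BZ$, $A^1=0$, and $A^2$ is torsion free. We say that a space $X$ \emph{realizes $A$ over $\BZ_S$} if there is an isomorphism of graded rings
\[
H^*(X,\BZ_S)\simeq A\otimes \BZ_S .
\]

Over $\BQ$, every admissible ring is realized by a finite complex, by Quillen \cite{Q} and Sullivan \cite{S77}. Over $\BZ$ there are obstructions. The classical ones come from Steenrod operations, secondary operations and Adams operations, and each of them can be tested at a single prime. In the other direction, the mixing of homotopy types and the arithmetic square \cite{Z,S74} assemble a space from pieces given at the various primes.

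For polynomial rings, which are of infinite rank, this strategy is completely successful. Andersen--Grodal \cite[Theorem 1.2 and Proposition 3.1]{AG} proved that a polynomial ring on finitely many generators of even degree is realizable over $\BZ_S$ exactly when it is realizable at each prime of $S$, and they solved the problem at each prime. One would like to know whether the same reduction is available beyond polynomial rings.

\begin{question}\label{question}
If an admissible ring is realizable over $\BZ_{(p)}$ for every prime $p$, is it realizable over $\BZ$?
\end{question}

We know of no earlier answer. Our first result is that the answer is negative, even if the local realizations are given on a cover of $\operatorname{Spec}\BZ$ by two open sets.

\begin{thm}\label{thm0.2}
There is an admissible ring which is realized by simply connected finite complexes over $\BZ[1/2]$ and over $\BZ[1/3]$, and which is not the integral cohomology ring of any topological space.
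\end{thm}

Thus no collection of conditions imposed separately at each prime characterizes integral cohomology rings.

\subsection{Realization complexes}

Theorem \ref{thm0.2} leaves room for a weaker principle. For instance, it might be enough to test the primes two at a time. To measure how the primes interact, we fix a nonempty finite set $P$ of primes and put
\[
\Delta_P(A):=\{S\subset P:\ \text{$A$ is realized over $\BZ_S$ by a finite complex}\}.
\]
This family contains the empty set by the result over $\BQ$. It is closed under taking subsets, because $H^*(X,\BZ_S)=H^*(X)\otimes\BZ_S$ for a finite complex $X$. We call a family of subsets of $P$ with these two properties a \emph{simplicial complex on $P$}; it need not contain all singletons. Our main theorem says that there is no further constraint.

\begin{thm}\label{thm0.3}
Let $\Delta$ be a simplicial complex on $P$. There is an admissible ring $A_\Delta$ such that the following hold for every set $S$ of primes, finite or infinite.
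\begin{enumerate}
\item[(a)] If $S\cap P\notin\Delta$, then no topological space realizes $A_\Delta$ over $\BZ_S$.
\item[(b)] If $S\cap P\in\Delta$, then a simply connected finite complex realizes $A_\Delta$ over $\BZ_S$.
\end{enumerate}
In particular, the families $\Delta_P(A)$ are exactly the simplicial complexes on $P$.
\end{thm}

Theorem \ref{thm0.2} is the case $P=\{2,3\}$ and $\Delta=\{\emptyset,\{2\},\{3\}\}$. Taking for $\Delta$ the boundary of a $k$-simplex gives a ring that is realizable at any $k$ primes simultaneously, but not over $\BZ$.

\subsection{Massey products}

Simply connected realizations at two disjoint sets of primes can be glued if their rationalizations are equivalent, compatibly with the identifications of cohomology. This is the case when both are rationally formal. So a counterexample to Question \ref{question} needs a ring that is realizable at a prime, but not by a formal space. Producing such rings is the main step.

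\begin{thm}\label{thm0.4}
There is a simply connected finite complex $X$ such that every space with the integral cohomology ring of $X$ has a rational triple Massey product that does not contain zero. In particular, no such space is rationally formal.
\end{thm}

The mechanism is the following. Suppose that a product $xy$ has order $p$. It is then the Bockstein of a mod $p$ class $w$, which the integral cohomology ring does not contain. If $yv=0$, then $p\langle x,y,v\rangle$ is an integral class whose reduction is $wv$. We arrange a relation $av=cg$ in the ring, to which the first Steenrod power can be applied only if $wv\neq 0$. Hence $\langle x,y,v\rangle\neq0$ in every realization at $p$. Once $p$ is inverted, the constraint disappears.

In this way each prime of $P$ forces certain Massey products to be nonzero. On the other hand, the Massey products of any one space satisfy quadratic identities. We choose the ring so that these identities can be met exactly when the primes in use form a face of $\Delta$.

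\begin{rmk}
The rings $A_\Delta$ have torsion, and the argument uses it. We do not know the answer to Question \ref{question} for torsion-free rings.
\end{rmk}

\subsection{Relations to other work}

We refer to \cite{AG} for the history of the polynomial case. More recent work on Steenrod's problem concerns Stanley--Reisner rings \cite{T,ST}, where the obstructions again come from Steenrod operations at individual primes.

A link between torsion and rational Massey products is known for manifolds: Crowley--Nordstr\"om \cite{CN} relate their Bianchi--Massey tensor to the torsion linking form. The linking form is extra structure, whereas Theorem \ref{thm0.4} uses the ring alone. The idea of encoding systems of bilinear equations in attaching maps appears in work on the extension problem for maps \cite{CKMVW,Ma}. The two identities for Massey products in Section \ref{sec2.1} are of the classical kind treated in \cite{May}; we prove them directly, in the integral form that we need.

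\section{Diagrams of modules and the rings $A_\Delta$}\label{sec1}

In this section we define $A_\Delta$. We fix $P$ and $\Delta$, together with an even integer $r$ such that $r>p(p+1)$ for all $p\in P$. We set
\[
n:=\prod_{p\in P}p,\qquad \ell:=2r-1,\qquad s_p:=2r-2p-3.
\]
For a prime $p$, let $\CP$ denote $\mathrm{Sq}^2$ if $p=2$, and the first Steenrod power if $p$ is odd. It has degree $2p-2$, and $\CP f=f^p$ for $f$ of degree $2$. On reductions of classes with coefficients in $\BZ_S$, where $p\in S$, it satisfies
\begin{equation}\label{cartan}
\CP(ff')=\CP(f)f'+f\,\CP(f').
\end{equation}
For $p=2$ this holds because $\mathrm{Sq}^1$ vanishes on such classes.

\subsection{The base space}\label{sec1.1}

Let $p\in P$. The group $\pi_{2p}(S^3)$ contains an element of order $p$ which is detected by $\CP$; see \cite[Section 4.L]{H}. Let
\[
L_p=S^3\cup e^{2p+1}
\]
be its mapping cone. The flag manifold $\Fl_p$ of $\mathrm{SU}(p+1)$ has $\pi_3=\BZ$ and $\pi_{2p}=\pi_{2p}(\mathrm{SU}(p+1))=0$. So a generator of $\pi_3$ extends to a map $L_p\to\Fl_p$. We denote its mapping cone by
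\[
Y_p:=\Fl_p\cup CL_p .
\]
This is a simply connected complex of dimension $p(p+1)<r$, with cells in even dimensions only. Let $c_p\in H^4(Y_p)$ and $h_p\in H^{2p+2}(Y_p)$ be the pullbacks of generators under $Y_p\to\Sigma L_p$. They are part of an additive basis.

\begin{lem}\label{lemY}
\begin{enumerate}
\item[(a)] We have $c_p\cdot H^{>0}(Y_p)=0$.
\item[(b)] There are classes $f_j,f_j'\in H^2(Y_p)$ and an integer $\epsilon$ prime to $p$ with
\[
c_p=\sum_j f_jf'_j,\qquad \sum_j\big(f_j^pf_j'+f_j(f_j')^p\big)\equiv\epsilon h_p\pmod p.
\]
\end{enumerate}
\end{lem}

\begin{proof}
The class $c_p$ comes from $H^*(Y_p,\Fl_p)=H^*(CL_p,L_p)$, and classes of positive degree vanish on the cone. This gives (a).

By construction $\pi_3(Y_p)=0$. So the map $Y_p\to K(\BZ^p,2)$ that is an isomorphism on $\pi_2$ is $4$-connected, and hence surjective on $H_4$. Both groups $H_4$ are free of rank $\binom{p+1}{2}$, since $b_4(\Fl_p)=\binom{p+1}{2}-1$. The map is therefore an isomorphism on $H^4$, which gives the expression for $c_p$. Finally $\CP c_p=\epsilon h_p$ by naturality from $\Sigma L_p$, and \eqref{cartan} turns this into the congruence.
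\end{proof}

Next, put
\[
K_p:=\Sigma^{s_p}L_p=S^{2r-2p}\cup e^{2r-2}.
\]
The attaching map has order $p$ and lies in the stable range, so there is a map $\kappa_p:S^{2r-2}\to K_p$ of degree $p$ on the top cell. Let $\omega\in\pi_{2r-1}(S^r\vee S^r)$ be the Whitehead product of the two inclusions. We define
\[
W:=\Big(S^r\vee S^r\vee\bigvee_{p\in P}\Sigma K_p\Big)\cup\bigcup_{p\in P}e_p^{2r},\qquad B:=W\vee\bigvee_{p\in P}Y_p,
\]
where the cell $e_p^{2r}$ is attached along $\Sigma\kappa_p-\omega$. Thus
\begin{equation}\label{omega}
\Sigma\kappa_p=\omega\in\pi_{2r-1}(B)\quad\text{for all }p\in P.
\end{equation}
Write $H:=H^*(B)$, and let $x,y\in H^r$ be dual to the two spheres $S^r$.

\begin{lem}\label{lemB}
We have $H^{2r-1}=0$, and $H^j=0$ for $j>2r$. The group $H^{2r}$ is cyclic of order $n$, generated by $xy$. For $p\in P$, the group $H^{2r-2p+1}$ is infinite cyclic, generated by a class $a_p$ dual to the bottom cell of $\Sigma K_p$.
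\end{lem}

\begin{proof}
The only nonzero cellular boundaries send $e_p^{2r}$ to $p$ times the top cell of $\Sigma K_p$. This gives the additive statements, with $H^{2r}=\bigoplus_p\BZ/p$. If we collapse all the $\Sigma K_p$ in $W$, each $e^{2r}_p$ becomes attached by $-\omega$, so $xy$ takes the value $\pm1$ on it. Pulling back to $W$ shows that $xy$ generates $H^{2r}$.
\end{proof}

The sign of $a_p$ will be fixed in Section \ref{sec3.2}.

\subsection{The ring of a diagram}\label{sec1.2}

A \emph{diagram} $\FD$ consists of the following data:
\begin{enumerate}
\item[(i)] a finite quiver without loops;
\item[(ii)] for each vertex $s$, a graded $H$-module $M_s$ which is free of finite rank over $\BZ$, lies in degrees $[0,5r]$, and is annihilated by $x$ and $y$;
\item[(iii)] for each arrow $\alpha:t\to s$, a graded $H$-linear map $f_\alpha:M_t\to M_s$.
\end{enumerate}
Put $M:=\bigoplus_sM_s$. Let $\nu$ run over all vertices and arrows, and define maps $\pi_\nu:M\to N_\nu$ as follows. For a vertex $s$, and for an arrow $\alpha:t\to s$, we set
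\[
N_s:=M_s,\quad \pi_s(m):=m_s,\qquad\qquad N_\alpha:=M_s,\quad \pi_\alpha(m):=m_s+f_\alpha(m_t).
\]
Write $M[6r]$ for $M$ with degrees raised by $6r$. The ring of $\FD$ is
\begin{equation}\label{ring}
A(\FD):=\big(H\oplus M[6r]\big)\ \oplus\ \bigoplus_\nu\big(H\oplus N_\nu[6r]\big)\sigma_\nu,\qquad \deg\sigma_\nu=14r.
\end{equation}
Here $H\oplus M[6r]$ and $H\oplus N_\nu[6r]$ are the trivial square-zero extensions of $H$. The sum over $\nu$ is an ideal of square zero, and $H\oplus M[6r]$ acts on its $\nu$-th summand through the ring homomorphism $\mathrm{id}\oplus\pi_\nu$.

The ring $A(\FD)$ is admissible. Its four kinds of summands lie in the degrees
\begin{equation}\label{degrees}
[0,2r],\qquad [6r,11r],\qquad [14r,16r],\qquad [20r,25r],
\end{equation}
and $x,y$ annihilate the second and the fourth. From now on we regard $M$ as a subgroup of $A(\FD)$ and omit the shift. For $m\in M$ we have
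\begin{equation}\label{annih}
m\sigma_\nu=0\iff \pi_\nu(m)=0.
\end{equation}

\subsection{Blocks}\label{sec1.3}

For $p\in P$, the \emph{$p$-block} is the diagram
\[
G_p\longleftarrow Q_p\longrightarrow T
\]
defined as follows.

The module $Q_p$ has a basis $v,u,e$ in degrees $0$, $2r-2p+1$, $\ell$. We set $a_pv=u$. Classes of any other positive degree annihilate $v$, and $H^{>0}$ annihilates $u$ and $e$.

Let $H^*(Y_p)g$ be the free $H^*(Y_p)$-module on a generator $g$ of degree $s_p$, viewed as an $H$-module by restriction. We set
\[
G_p:=\big(Q_p\oplus H^*(Y_p)g\big)\big/\langle u-c_pg,\ e-h_pg\rangle,
\]
with the evident map from $Q_p$. Additively $G_p=\BZ v\oplus H^*(Y_p)g$. This module lies in degrees $[0,3r]$, and it satisfies the relation
\begin{equation}\label{relation}
a_pv=c_pg .
\end{equation}

The module $T$ has a basis $v,e$ in degrees $0,\ell$, and $H^{>0}$ acts by zero. The map $Q_p\to T$ is
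\[
v\mapsto v,\qquad u\mapsto 0,\qquad e\mapsto pe.
\]

\subsection{The diagram of a simplicial complex}\label{sec1.4}

We first express membership in $\Delta$ by bilinear equations. Let $I$ be the set of pairs $(F,j)$, where $F\subset P$ is a minimal non-face of $\Delta$ and $1\leq j\leq |F|$. We take variables $\lambda_i$ for $i\in I$ and $\mu_p$ for $p\in P$. For a minimal non-face $F=\{p_1<\dots<p_m\}$, put
\[
b_{F,j}:=\lambda_{F,j}\,\mu_{p_{j+1}}-\lambda_{F,j+1}\,\mu_{p_1}\quad(1\leq j<m),\qquad b_{F,m}:=\lambda_{F,m}\,\mu_{p_1}.
\]
We write these forms as $b_k(\lambda,\mu)=\sum_{i,p}b_{kip}\lambda_i\mu_p$, for $k\in I$.

\begin{lem}\label{lemEq}
Let $S$ be a set of primes.
\begin{enumerate}
\item[(a)] Suppose that the equations $b_k=0$ have a rational solution with $\mu_p\neq0$ for all $p\in S\cap P$, and with $\lambda_{F,1}\neq0$ whenever $\min F\in S$. Then $S\cap P\in\Delta$.
\item[(b)] Suppose that $S\cap P\in\Delta$. Then the equations have an integer solution with $\mu_p=1$ for $p\in S$, with $\mu_p=0$ for $p\notin S$, and with $\lambda_{F,1}=\mu_{\min F}$ for all $F$.
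\end{enumerate}
\end{lem}

\begin{proof}
For (a), suppose that $S$ contains a minimal non-face $F$. If $\lambda_{F,j}\neq0$ and $j<m$, then $b_{F,j}=0$ gives $\lambda_{F,j+1}\neq0$. By induction $\lambda_{F,m}\neq0$, which contradicts $b_{F,m}=0$.

For (b), take $\lambda_{F,j}=\mu_{p_1}\cdots\mu_{p_j}$. The equations with $j<m$ hold because $\mu_{p_1}^2=\mu_{p_1}$. The last one holds because $F\not\subset S$.
\end{proof}

The diagram $\FD_\Delta$ has two main vertices, on which $H^{>0}$ acts by zero:
\[
V:=\BZ v\oplus\bigoplus_{i\in I}\BZ e_i\oplus\bigoplus_{k\in I}\BZ d_k,\qquad U:=\BZ e'\oplus\bigoplus_{p\in P}\BZ d'_p .
\]
The element $v$ has degree $0$, the elements $e_i,e'$ have degree $\ell$, and the elements $d_k,d_p'$ have degree $2\ell$. We add the following vertices and arrows.
\begin{enumerate}
\item[(i)] For each $i\in I$, an arrow $f_i:U\to V$ with
\[
f_i(e')=e_i,\qquad f_i(d'_p)=\sum_kb_{kip}d_k.
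\]
\item[(ii)] For each minimal non-face $F$, a copy of the $(\min F)$-block, and an arrow from $V$ to its vertex $T$. This arrow sends $v\mapsto v$ and $e_{F,1}\mapsto e$, and kills the other basis elements.
\item[(iii)] For each $p\in P$, a copy of the $p$-block with degrees raised by $\ell$, and an arrow from $U$ to its vertex $T$. This arrow sends $e'\mapsto v$ and $d_p'\mapsto e$, and kills the other basis elements.
\end{enumerate}
All these modules lie in degrees $[0,5r]$ and are annihilated by $x$ and $y$. We define
\[
A_\Delta:=A(\FD_\Delta).
\]

\section{Massey products and proof of Theorem \ref{thm0.3}(a)}\label{sec2}

In this section $X$ is an arbitrary space, and we fix an isomorphism
\[
H^*(X,\BZ_S)\simeq A:=A_\Delta\otimes\BZ_S.
\]
All modules of the diagram are tensored with $\BZ_S$, without change of notation. Our aim is to show that $S\cap P\in\Delta$.

\subsection{A differential on the diagram}\label{sec2.1}

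We work in the associative differential graded algebra $C^*(X,\BZ_S)$, and use the same letter for a class and for a cocycle representing it. Fix cocycles $x,y$. By Lemma \ref{lemB} we can fix a cochain $w$ of degree $\ell$ with
\[
\delta w=n\,xy .
\]
Note that $x,y$ have even degree and $w$ has odd degree.

Let $m\in M$ be homogeneous. Since $ym=0$ in $A$, there is a cochain $z$ with $\delta z=ym$. Then $wm-n\,xz$ is a cocycle, and we define
\begin{equation}\label{defD}
D(m):=[\,wm-n\,xz\,].
\end{equation}
Two choices of $z$ differ by a cocycle whose degree lies strictly between $2r$ and $14r$. By \eqref{degrees}, its class is annihilated by $x$. If $m$ is replaced by $m+\delta b$, we may replace $z$ by $z+yb$, and the cocycle in \eqref{defD} changes by $-\delta(wb)$. So $D(m)$ is well defined. It lies in $M$ by \eqref{degrees}, and $D:M\to M$ is a $\BZ_S$-linear map of degree $\ell$.

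\begin{prop}\label{propNat}
The operator $D$ preserves each summand $M_s$, and it commutes with each map $f_\alpha$ of the diagram.
\end{prop}

\begin{proof}
We first show that $D$ preserves $\ker\pi_\nu$. By \eqref{annih}, an element $m$ of this kernel satisfies $m\sigma_\nu=\delta b$ for some cochain $b$. Then
\[
(wm-n\,xz)\sigma_\nu=n\,x\,(yb-z\sigma_\nu)-\delta(wb).
\]
The cochain $yb-z\sigma_\nu$ is a cocycle of degree greater than $20r$, so its class is annihilated by $x$. Hence $D(m)\sigma_\nu=0$, as claimed.

The summand $M_s$ is the intersection of the kernels of $\pi_t$ over all vertices $t\neq s$, so it is preserved. For an arrow $\alpha:t\to s$ and $m\in M_t$, the element $m-f_\alpha(m)$ lies in $\ker\pi_\alpha$. Therefore
\[
0=\pi_\alpha\big(Dm-Df_\alpha(m)\big)=f_\alpha(Dm)-Df_\alpha(m).\qedhere
\]
\end{proof}

\begin{prop}\label{propSq}
We have $D^2=0$.
\end{prop}

\begin{proof}
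Choose $w'$ with $\delta w'=n\,yx$. The cochains $yw-w'y$ and $wx-xw'$ are cocycles of degree $3r-1$, and $A^{3r-1}=0$. So we can write
\[
yw-w'y=\delta q,\qquad wx-xw'=\delta q',
\]
where $q,q'$ have even degree. Put $\zeta:=ww-n\,xq+n\,q'y$. Then
\[
\delta\zeta=n(xyw-wxy)-n\,x(yw-w'y)+n(wx-xw')y=0.
\]
Since $A^{4r-2}=0$, the cocycle $\zeta$ is a coboundary.

Now let $m$ and $z$ be as in \eqref{defD}, and set
\[
m':=wm-n\,xz,\qquad z':=qm-w'z .
\]
We have $\delta z'=(yw-w'y)m-n\,yxz+w'ym=ym'$. Hence $D^2(m)$ is represented by
\[
wm'-n\,xz'=(ww-n\,xq)m-n(\delta q')z=\zeta m-n\,\delta(q'z),
\]
which is a coboundary.
\end{proof}

\subsection{Non-vanishing on a block}

So far we have used only the associativity of the cup product, and nothing prevents $D$ from being zero. The next proposition is the one place where Steenrod operations on $X$ enter.

\begin{prop}\label{propForce}
Let $p\in S\cap P$. In every copy of the $p$-block, $D(v)$ is nonzero in each of the modules $G_p$, $Q_p$ and $T$.
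\end{prop}

\begin{proof}
We use the long exact sequence of $0\to\BZ_S\xrightarrow{p}\BZ_S\to\BF_p\to0$. Since $A^{2r-1}=0$, the connecting map identifies $H^{2r-1}(X,\BF_p)$ with the $p$-torsion subgroup of $A^{2r}$. This subgroup has order $p$ and is generated by $(n/p)xy$. The reduction $\bar w$ of $w$ is a cocycle which maps to this generator. Hence $\bar w$ spans $H^{2r-1}(X,\BF_p)$, and
\[
\CP(a_p)=\gamma\,\bar w\quad\text{for some }\gamma\in\BF_p.
\]
Since $M$ is torsion free, the same sequence identifies $H^*(X,\BF_p)$ with $M/p$ in degrees $[6r,13r]$. As $p$ divides $n$, formula \eqref{defD} shows that $\bar wv$ is the reduction of $D(v)$. Moreover, Lemma \ref{lemY}(b) consists of identities in the ring $A$. Together with \eqref{cartan}, it gives $\CP(c_p)=\epsilon h_p$ on $X$.

Now apply $\CP$ to the relation \eqref{relation} in the given copy of $G_p$. We obtain
\begin{equation}\label{key}
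\gamma\,D(v)+a_p\,\CP(v)=\epsilon\,h_pg+c_p\,\CP(g)\quad\text{in }M/p.
\end{equation}
We project \eqref{key} to the summand $G_p/p$, which is an $H$-linear operation. The module $G_p$ vanishes in degree $\deg v+2p-2$, because $0<2p-2<s_p$. So $\CP(v)$ projects to zero. The projection of $\CP(g)$ lies in $H^{2p-2}(Y_p,\BF_p)g$, which $c_p$ annihilates by Lemma \ref{lemY}(a). What remains is
\[
\gamma\,D(v)=\epsilon\,h_pg\neq0\quad\text{in }G_p/p .
\]
Thus $D(v)\neq0$ in $G_p$.

By Proposition \ref{propNat} applied to $Q_p\to G_p$, we have $D(v)\neq 0$ in $Q_p$. For degree reasons $D(v)=\theta e$ there, with $\theta\neq0$. Applying the same proposition to $Q_p\to T$ gives $D(v)=p\theta e\neq0$ in $T$.
\end{proof}

\subsection{Proof of Theorem \ref{thm0.3}(a)}

Since $D$ has degree $\ell$ and preserves $V$ and $U$, there are $\lambda_i,\mu_p\in\BZ_S$ with
\[
D(v)=\sum_i\lambda_ie_i\ \text{ in }V,\qquad D(e')=\sum_p\mu_pd_p'\ \text{ in }U.
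\]
Commutation with $f_i$ gives $D(e_i)=\sum_{k,p}b_{kip}\mu_pd_k$. By Proposition \ref{propSq},
\[
0=D^2(v)=\sum_kb_k(\lambda,\mu)\,d_k .
\]
So $(\lambda,\mu)$ solves all the equations $b_k=0$.

Commutation with the arrows (ii) of Section \ref{sec1.4} shows that $D(v)=\lambda_{F,1}e$ in the copy of $T$ attached to $F$. Likewise, the arrows (iii) show that $D(v)=\mu_pe$ in the copy of $T$ attached to $p$. By Proposition \ref{propForce}, we have $\lambda_{F,1}\neq0$ when $\min F\in S$, and $\mu_p\neq0$ when $p\in S\cap P$. Lemma \ref{lemEq}(a) now gives $S\cap P\in\Delta$. \qed

\section{Parametrized spectra and proof of Theorem \ref{thm0.3}(b)}\label{sec3}

It remains to construct the realizations. We realize the diagram by spectra parametrized over $B$, and pass from there to a space.

\subsection{From spectra to spaces}\label{sec3.1}

By a \emph{$B$-spectrum} we mean a spectrum parametrized over $B$, that is, a functor from the $\infty$-groupoid $B$ to spectra \cite{MS,ABG}. We use the following standard facts.

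The $B$-spectra form a stable $\infty$-category. The cohomology $H^*(\CM)$ of a $B$-spectrum $\CM$ is the cohomology of its colimit. It is a graded $H$-module, and cofiber sequences give long exact sequences of $H$-modules. We write suspension coordinates on the right, so that suspension only shifts the grading of this module.

A space $Z$ over $B$ gives a $B$-spectrum $[Z]$, whose fibers are the suspension spectra of the homotopy fibers of $Z\to B$ with a disjoint base point. This construction preserves homotopy pushouts, and $H^*([Z])=H^*(Z)$ as an $H$-module. We put $R:=[\mathrm{pt}]$; its fiber is $\Sigma^\infty_+\Omega B$. For a pointed complex $K$, maps $R\wedge K\to\CM$ correspond to stable maps from $K$ to the fiber of $\CM$. We have $H^*(R\wedge K)=\widetilde H^*(K)$, with $H^{>0}$ acting by zero.

We call $\CM$ \emph{small} if it is built from finitely many cells $\Sigma^jR$ with $0\leq j\leq5r$. A \emph{model} of a diagram $\FD$ consists of small $B$-spectra $\CM_s$ with $H^*(\CM_s)=M_s$, and, for each arrow $\alpha:t\to s$, a map $\varphi_\alpha:\CM_s\to\CM_t$ inducing $f_\alpha$. No compatibility among the $\varphi_\alpha$ is required.

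\begin{prop}\label{propSpace}
If $\FD$ has a model, then $A(\FD)$ is the integral cohomology ring of a simply connected finite complex.
\end{prop}

\begin{proof}
Put $\CM:=\bigoplus_s\CM_s$. Each $\pi_\nu$ is induced by a map $\CN_\nu\to\CM$ of small $B$-spectra. For a vertex $s$ it is the inclusion of $\CM_s$. For an arrow $\alpha:t\to s$ it is the map $(\mathrm{id},\varphi_\alpha):\CM_s\to\CM_s\oplus\CM_t\subset\CM$.

We claim that the $6r$-fold suspensions of these objects and maps come from fibrations of pointed spaces over $B$. Indeed, all cells now have dimensions in $[6r,11r]$. A fibration of pointed spaces built from such cells has $(6r-1)$-connected fibers $F$, so $F\to\Omega^\infty\Sigma^\infty F$ is $(12r-1)$-connected by Freudenthal's theorem. Hence the attaching maps can be desuspended one at a time. The maps between the objects then desuspend by obstruction theory.

Passing to total spaces, we obtain finite complexes $E$ and $E_\nu$, together with cellular maps $\psi_\nu:E_\nu\to E$. These complexes arise from $B$ by attaching cells of dimensions in $[6r,11r]$, and they retract onto $B$. The maps $\psi_\nu$ are compatible with the inclusions of $B$ and, up to homotopy, with the retractions. We have
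\[
H^*(E)=H\oplus M[6r],\qquad H^*(E_\nu)=H\oplus N_\nu[6r],\qquad \psi_\nu^*=\mathrm{id}\oplus\pi_\nu .
\]
The second summands have square zero, since $12r>11r$.

Let $X$ be obtained from $E$ by gluing on each $E_\nu\times S^{14r}$ along the map $\psi_\nu:E_\nu\times\{*\}\to E$. This is a simply connected finite complex which retracts onto $E$. By excision,
\[
H^*(X,E)=\bigoplus_\nu H^*(E_\nu)\sigma_\nu,
\]
where $\sigma_\nu$ is the generator of the sphere and $H^*(E)$ acts through $\psi_\nu^*$. This ideal lies in degrees $[14r,25r]$, so its square is zero. Thus $H^*(X)$ is the ring \eqref{ring}.
\end{proof}

\subsection{Two models of a block}\label{sec3.2}

The inclusion $\Sigma K_p\subset B$ is adjoint to a map $K_p\to\Omega B$. We stabilize it and compose with the inclusion of the summand $\Sigma^\infty\Omega B$ of $\Sigma^\infty_+\Omega B$. This gives a map
\[
\iota_p:R\wedge K_p\to R.
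\]
In the same way $\omega\in\pi_{2r-1}(B)$ gives a map $\rho:\Sigma^{\ell-1}R\to R$. By \eqref{omega},
\begin{equation}\label{rho}
\iota_p\circ\kappa_p=\rho\quad\text{for all }p\in P.
\end{equation}
For $t\in\BZ$ we put
\[
\CT(t):=\cofib\big(t\rho:\Sigma^{\ell-1}R\to R\big).
\]
Since $H^\ell=0$, we have $H^*(\CT(t))=T$ for every $t$.

\begin{prop}\label{propBlock}
For $p\in P$ and $t\in\{0,1\}$, there are maps of small $B$-spectra
\[
\CG_p(t)\longrightarrow\CQ_p(t)\longleftarrow\CT(t)
\]
whose cohomology is a diagram. For $t=1$ this diagram is the $p$-block. For $t=0$ it becomes isomorphic to the $p$-block after inverting $p$, by an isomorphism that is the identity on $T$.
\end{prop}

\begin{proof}
{\bf The case $t=1$.} Let $\CQ_p(1):=\cofib(\iota_p)$. Its cohomology has a basis $v,u,e$, where $v$ restricts to the generator of $H^0(R)$ and $u,e$ are pulled back from $R\wedge\Sigma K_p$. In particular $H^{>0}$ annihilates $u$ and $e$. As $H^\ell=0$, the only product left to determine is $a_pv$.

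Consider the bottom sphere $S^{2r-2p+1}\subset\Sigma K_p\subset B$. The $B$-spectrum $[S^{2r-2p+1}]$ has two cells. Up to sign, its attaching map is the stabilized adjoint of the inclusion of this sphere, which is the restriction of $\iota_p$ to the bottom cell of $K_p$. So the first two cells of $\CQ_p(1)$ form $[S^{2r-2p+1}]$, and therefore $a_pv=\pm u$. We fix the sign of $a_p$ so that $a_pv=u$. Then $H^*(\CQ_p(1))=Q_p$.

By \eqref{rho}, the map $\kappa_p$ and the identity of $R$ induce a map of cofibers $\CT(1)\to\CQ_p(1)$. In cohomology it sends $v\mapsto v$, $u\mapsto0$ and $e\mapsto pe$.

The cone in $Y_p=\Fl_p\cup CL_p$ is contractible, so there is a cofiber sequence $[\Fl_p]\to[Y_p]\to R\wedge\Sigma L_p$. Suspending gives a map $\Sigma^{s_p}[Y_p]\to R\wedge\Sigma K_p$, under which the two generators pull back to $c_pg$ and $h_pg$. We define $\CG_p(1)$ to be the homotopy pullback of
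\begin{equation}\label{pullback}
\CQ_p(1)\longrightarrow R\wedge\Sigma K_p\longleftarrow\Sigma^{s_p}[Y_p].
\end{equation}
It is an extension of $\CQ_p(1)$ by $\Sigma^{s_p}[\Fl_p]$, so its cells have dimensions in $[0,3r]$. Both maps in \eqref{pullback} are injective on cohomology. The Mayer--Vietoris sequence therefore gives $H^*(\CG_p(1))=G_p$, with the required map from $Q_p$.

\medskip
\noindent{\bf The case $t=0$.} Let $\tau:K_p\to S^{\ell-1}$ collapse the bottom cell, and put
\[
\iota_p':=p\,\iota_p-\rho\circ\tau:\ R\wedge K_p\to R.
\]
Since $\tau\kappa_p$ has degree $p$, we have $\iota_p'\kappa_p=0$. Define $\CQ_p(0):=\cofib(\iota'_p)$, and define $\CG_p(0)$ as in \eqref{pullback}. On the bottom cell, $\iota_p'$ is $p$ times $\iota_p$. So the first two cells of $\CQ_p(0)$ come from the sphere mapped to $B$ with degree $p$. The cohomology modules are thus as before, except that now $a_pv=pu$.

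Because $\iota'_p\kappa_p=0$, the map $\kappa_p$ and the map $p:R\to R$ induce a map of cofibers $\CT(0)\to\CQ_p(0)$. In cohomology it sends $v\mapsto pv$, $u\mapsto 0$ and $e\mapsto pe$. After inverting $p$, replace the generator $v$ by $v/p$ in the cohomology of $\CQ_p(0)$ and of $\CG_p(0)$. This recovers the formulas of Section \ref{sec1.3}.
\end{proof}

\subsection{Proof of Theorem \ref{thm0.3}(b)}

Suppose that $S\cap P\in\Delta$, and let $(\lambda,\mu)$ be the solution given by Lemma \ref{lemEq}(b). We first construct $B$-spectra for the vertices $V$ and $U$. Put
\[
\CV_1:=\cofib\Big((\lambda_i\rho)_i:\bigoplus_{i\in I}\Sigma^{\ell-1}R\to R\Big),\qquad
\CU:=\cofib\Big((\mu_p\rho)_p:\bigoplus_{p\in P}\Sigma^{2\ell-1}R\to\Sigma^\ell R\Big).
\]
There is a cofiber sequence $\CV_1\to\bigoplus_i\Sigma^\ell R\to\Sigma R$. Consider the map
\[
\Theta:\bigoplus_{k\in I}\Sigma^{2\ell-1}R\to\bigoplus_{i\in I}\Sigma^{\ell}R,\qquad \Theta_{ik}:=\Big(\sum_pb_{kip}\mu_p\Big)\rho .
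\]
Its composite to $\Sigma R$ has the components $\pm b_k(\lambda,\mu)\,\rho^2$, which vanish. So $\Theta$ lifts to $\CV_1$. Let $\CV$ be the cofiber of a lift. Since $H^\ell=H^{2\ell}=0$, the cells give isomorphisms of $H$-modules
\[
H^*(\CV)=V,\qquad H^*(\CU)=U.
\]

We now realize the arrows of Section \ref{sec1.4}. For each $i$, the $i$-th component of $\Theta$ is the composite of the integer matrix $(b_{kip})_{p,k}$ with the map $(\mu_p\rho)_p$. This gives a map
\[
\CV\to\CV/R=\cofib(\Theta)\to\CU
\]
which induces $f_i$. The arrows (ii) and (iii) are induced by the inclusions of cells
\[
\CT(\lambda_{F,1})\to\CV_1\to\CV,\qquad \Sigma^\ell\CT(\mu_p)\to\CU .
\]
Finally, we complete each copy of $\CT(t)$ or $\Sigma^\ell\CT(t)$ by the $B$-spectra of Proposition \ref{propBlock}, suspended $\ell$ times in the second case. All of them remain small.

We have constructed a model of a diagram $\FD'$ on the same quiver as $\FD_\Delta$. By the choice of $(\lambda,\mu)$, a $p$-block has $t=1$ if $p\in S$, and it has $t=0$ if $p\notin S$. In the second case $p$ is invertible in $\BZ_S$. So Proposition \ref{propBlock} gives an isomorphism $\FD'\otimes\BZ_S\simeq\FD_\Delta\otimes\BZ_S$. For the complex $X$ that Proposition \ref{propSpace} attaches to $\FD'$, we conclude that
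\[
H^*(X,\BZ_S)=A(\FD')\otimes\BZ_S\simeq A_\Delta\otimes\BZ_S .
\]
This completes the proof of Theorem \ref{thm0.3}, and with it the proof of Theorem \ref{thm0.2}. \qed

\subsection{Proof of Theorem \ref{thm0.4}}

Take $P=\{2\}$ and $\Delta=\{\emptyset,\{2\}\}$. By Theorem \ref{thm0.3}(b), the ring $A_\Delta$ is the integral cohomology ring of a simply connected finite complex $X$.

Let $X'$ be any space with this cohomology ring. Its homology is finitely generated \cite[Proposition 3F.12]{H}, so $H^*(X',\BQ)=A_\Delta\otimes\BQ$. Let $v\in G_2$ be the generator of lowest degree in the $2$-block. Rationally $xy=yv=0$, and by \eqref{defD} the Massey product $\langle x,y,v\rangle$ contains $\pm\frac12D(v)$. This class is nonzero by Proposition \ref{propForce}, since $M$ is torsion free. The indeterminacy is
\[
x\cdot H^{\deg v+r-1}(X',\BQ)+H^{2r-1}(X',\BQ)\cdot v,
\]
which vanishes by \eqref{degrees} and Lemma \ref{lemB}. Hence $\langle x,y,v\rangle$ does not contain zero. \qed

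\end{document}
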